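\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sign}{\operatorname{sign}}

\title{Cahn--Hilliard equation with a boundary mass constraint:\\
arbitrary potentials and square integrable sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Cahn--Hilliard equation with a dynamic boundary condition and a mass constraint on the boundary has two Lagrange multipliers. Colli and Fukao solved it for everywhere defined potentials under growth and domination conditions and, in the absence of viscosity, for sources with one derivative. We remove all these restrictions at once. The bulk equation is read as a variational inequality, while the boundary equation holds pointwise and all its terms, including the multiplier, are square integrable. In this class the problem is well posed for all data if and only if an explicit Slater condition holds. The bulk multiplier is square integrable if either the growth condition or the regularity of the source is retained. If both are dropped, it can have a Cantor part.

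\vspace{2mm}
\noindent\textbf{AMS (MOS) subject classification:} 35K86, 49J40, 35B65.
\end{abstract}

\section{Introduction}

The Cahn--Hilliard equation \cite{CH58} models the separation of a binary mixture into two phases. This paper determines when it can be solved, by means of Lagrange multipliers, if the mass on the wall of the container is constrained.

Let $T>0$, and let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain with smooth boundary $\Gamma$ and outward normal $\nu$. Put $Q:=\Omega\times(0,T)$ and $\Sigma:=\Gamma\times(0,T)$. The order parameter $u$ and the chemical potential $\mu$ satisfy
\[
\partial_tu=\Delta\mu,\qquad \mu=\tau\partial_tu-\Delta u+\xi+\pi(u)-f,\qquad \xi\in\beta(u)\quad\text{in }Q,
\]
where $\tau\ge0$, $\beta=\partial\hb$ is a maximal monotone graph and $\pi$ is Lipschitz continuous. The standard examples are $\beta(r)=r^3$ and the logarithmic and double obstacle graphs
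\begin{equation}\label{sing}
\beta(r)=\log\frac{1+r}{1-r},\qquad \beta=\partial I_{[-1,1]}.
\end{equation}
We impose $\partial_\nu\mu=0$, so that the mean value of $u$ is conserved. The mean value $\omega$ of $\mu$ is the multiplier of this conservation law. The trace $u_\Gamma$ is subject to
\begin{gather*}
\partial_\nu u+\partial_tu_\Gamma-\Delta_\Gamma u_\Gamma+\xi_\Gamma+\pi_\Gamma(u_\Gamma)+\lambda w=f_\Gamma,\qquad \xi_\Gamma\in\beta_\Gamma(u_\Gamma)\quad\text{on }\Sigma,\\
k_*\le\int_\Gamma wu_\Gamma(t)\,d\Gamma\le k^*,
\end{gather*}
where $w$ is a given weight and $\lambda=\lambda(t)$ is the multiplier of the last constraint.

This problem was introduced by Colli and Fukao \cite{CF15}, following \cite{CFac,FK13}. Their existence result \cite[Thm.~2.2]{CF15} assumes $w\ge0$ and $D(\beta)=D(\beta_\Gamma)=\R$. It also requires the growth conditions $|\beta|\le c_0(1+\hb)$, $|\beta_\Gamma|\le c_0(1+\hb_\Gamma)$ and the domination of $\beta$ by $\beta_\Gamma$. If $\tau=0$, the source $f$ must have a square integrable derivative in time or in space. In particular, the graphs \eqref{sing} are excluded. We know of no later treatment of the constrained problem under weaker assumptions.

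More is known without the constraint. Singular potentials are treated in \cite{GMS09} under sign conditions, and in \cite{CGS14} under the domination condition of \cite{CC13}; for $\tau=0$, the paper \cite{CGS14} requires $f\in H^1(0,T;L^2(\Omega))$. Miranville and Zelik \cite{MZ10} constructed variational solutions for a singular bulk potential, a regular boundary potential and stationary sources. They also showed that the boundary condition can then fail in its classical form.

Here we allow unrelated graphs $\beta,\beta_\Gamma$, a weight of any sign, and any $f\in L^2(Q)$, also when $\tau=0$. The last point is the main difficulty. The usual estimates of $\partial_\nu u$, $\lambda$ and $\omega$ start from testing by $\partial_tu$, which is no longer possible. In fact, we show that $\mu$ need not even be a function. We prove instead a fractional estimate in time for $u$. Then we compare $\partial_\nu u$ with $\gamma(u_\Gamma)$, where $\gamma(r)=\sign(r)(2\hb(r))^{1/2}$. The test function for this comparison is the Yosida approximation of $\gamma$, with a parameter proportional to the distance from $\Gamma$.

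Several ingredients are classical. The fractional estimate is in the spirit of nonlinear interpolation \cite{Tar72,Sav96}. We use Rellich's identity, and $\gamma$ comes from the Modica--Mortola argument (see \cite{Mod87}). The $L^1$ estimate of $\xi$ by means of an interior point of $D(\beta)$ goes back to \cite{KNP95}. Measure-valued reactions are familiar in the stochastic equation \cite{DZ07}.

Section 2 contains the definition of solution and the statements. Section 3 proves continuous dependence, Section 4 proves existence and regularity, and Section 5 shows that the results are sharp.

\begin{itemize}
\item[2.] Main results: definition of the solution; remarks on the multipliers; well-posedness
\item[3.] Continuous dependence
\item[4.] Existence: approximation; a priori estimates; passage to the limit; regularity in the bulk
\item[5.] Sharpness: necessity of the Slater condition; two counterexamples
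\end{itemize}

\section{Main results}

\subsection{Definition of the solution}

Set $H:=L^2(\Omega)$, $V:=H^1(\Omega)$, $H_\Gamma:=L^2(\Gamma)$ and
\[
\cV:=\{z\in V:\ z_\Gamma\in H^1(\Gamma)\},
\]
where $z_\Gamma$ is the trace of $z$. Let $m(z)$ be the mean value of $z$ in $\Omega$ and $P_0z:=z-m(z)$. The subspaces of functions with zero mean are $H_0$, $V_0$, $\cV_0$. The inverse of $-\Delta$ with Neumann conditions is $F^{-1}:H_0\to V_0$. We use the seminorms
\[
|z|_*:=|\nabla F^{-1}P_0z|_H,\qquad |z|_\tau^2:=|z|_*^2+\tau|P_0z|_H^2 .
\]
On $H_0$, $|\cdot|_*$ is the norm of $V_0^*$, and
\begin{equation}\label{interp}
|z|_H^2\le|z|_*|\nabla z|_H\quad\text{for all }z\in V_0 .
\end{equation}
Measures of integration are omitted when they are clear. Put
\[
\varphi(z):=\int_\Omega\Bigl(\frac12|\nabla z|^2+\hb(z)\Bigr)+\int_\Gamma\Bigl(\frac12|\nabla_\Gamma z_\Gamma|^2+\hb_\Gamma(z_\Gamma)\Bigr),\qquad \ell(z):=\int_\Gamma wz_\Gamma .
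\]
The following assumptions are in force throughout.
\begin{itemize}
\item[(H1)] $\beta=\partial\hb$ and $\beta_\Gamma=\partial\hb_\Gamma$, where $\hb,\hb_\Gamma:\R\to[0,+\infty]$ are convex, lower semicontinuous, finite near $0$ and zero at $0$.
\item[(H2)] $\pi,\pi_\Gamma:\R\to\R$ are Lipschitz continuous, and $\tau\ge0$.
\item[(H3)] $w\in H_\Gamma\setminus\{0\}$, and $K\subset\R$ is a closed interval with endpoints $k_*\le k^*$, possibly infinite.
\item[(H4)] $m_0\in\operatorname{int}D(\beta)$, and
$\cK:=\{z\in\cV: m(z)=m_0,\ \varphi(z)<\infty,\ \ell(z)\in K\}$ is nonempty.
\end{itemize}
Any two maximal monotone graphs whose domains share an interior point reduce to (H1), by translating the variable and adding constants to $\pi,\pi_\Gamma$. By \emph{data} we mean a triplet
\[
(u_0,f,f_\Gamma)\in\cK\times L^2(Q)\times L^2(\Sigma).
\]

\paragraph{Definition 2.1.}
{\it A solution of {\rm (P)} is a quintuplet $(u,\eta,\xi_\Gamma,\omega,\lambda)$, where $\omega$ is a finite signed measure on $(0,T)$ and
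\begin{gather*}
u-m_0\in C([0,T];V_0^*)\cap L^2(0,T;V_0),\quad \tau u\in C([0,T];H),\quad \hb(u)\in L^1(Q),\\
u_\Gamma\in H^1(0,T;H_\Gamma)\cap L^2(0,T;H^2(\Gamma)),\quad \eta,\xi_\Gamma\in L^2(\Sigma),\quad\lambda\in L^2(0,T),
\end{gather*}
with the following properties. First, $u(0)=u_0$ and $u_\Gamma(0)=u_{0\Gamma}$. Second, for every $z\in V$ with $\hb(z)\in L^1(\Omega)$,
\begin{multline}\label{VI}
\frac12\frac{d}{dt}|u-z|_\tau^2+\int_\Omega\nabla u\cdot\nabla(u-z)+\int_\Omega\bigl(\hb(u)-\hb(z)\bigr)\\
\le\int_\Omega\bigl(f-\pi(u)\bigr)(u-z)+\int_\Gamma\eta(u_\Gamma-z_\Gamma)+\omega\int_\Omega(m_0-z)
\end{multline}
in $\mathcal D'(0,T)$. Third,
\begin{gather}
\eta+\partial_tu_\Gamma-\Delta_\Gamma u_\Gamma+\xi_\Gamma+\pi_\Gamma(u_\Gamma)+\lambda w=f_\Gamma,\quad\xi_\Gamma\in\beta_\Gamma(u_\Gamma)\quad\text{a.e.\ on }\Sigma,\label{bdry}\\
\ell(u)\in K,\quad \lambda\in\partial I_K(\ell(u))\quad\text{a.e.\ in }(0,T).\label{constr}
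\end{gather}}

\subsection{Remarks on the multipliers}

Since $\mu=\omega-F^{-1}\partial_tu$, the bulk equation reads
\begin{equation}\label{bulk}
\partial_t(F^{-1}P_0u+\tau u)-\Delta u+\xi+\pi(u)=f+\omega,\qquad\xi\in\beta(u).
\end{equation}
Multiplying by $u-z$ and using convexity gives \eqref{VI} with $\eta=\partial_\nu u$. Thus $\eta$ is the normal derivative in the variational sense. It cannot always be the classical one, by the example in \cite{MZ10}. Theorem 2.3 gives conditions under which \eqref{bulk} and $\eta=\partial_\nu u$ are recovered.

The existence of $\lambda$ depends on the position of $K$. Let $(a,b)\ni0$ be the interior of $D(\beta)\cap D(\beta_\Gamma)$. With $0\cdot\infty=0$, put
\[
\ell_-:=a\int_\Gamma w^+-b\int_\Gamma w^-<0,\qquad \ell_+:=b\int_\Gamma w^+-a\int_\Gamma w^->0 .
\]
The Slater condition is
\begin{itemize}
\item[(S)] $K\cap(\ell_-,\ell_+)\ne\emptyset$.
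\end{itemize}
It is automatic if $D(\beta)=D(\beta_\Gamma)=\R$. If $(a,b)=(-1,1)$, it says that $k_*<\int_\Gamma|w|$ and $k^*>-\int_\Gamma|w|$.

\subsection{Well-posedness}

The first statement extends \cite[Thm.~2.1]{CF15} to the present class of solutions. As in that paper, uniqueness refers to the component $u$.

\paragraph{Theorem 2.1.}
{\it Consider two solutions of {\rm (P)}, and denote by a bar the differences of their components and of their data. Then
\begin{multline*}
\sup_{[0,T]}\bigl(|\bar u|_\tau^2+|\bar u_\Gamma|_{H_\Gamma}^2\bigr)+\int_0^T\bigl(|\nabla\bar u|_H^2+|\nabla_\Gamma\bar u_\Gamma|_{H_\Gamma}^2\bigr)\\
\le C\Bigl\{|\bar u_0|_\tau^2+|\bar u_{0\Gamma}|_{H_\Gamma}^2+\int_0^T\bigl(|\bar f|_*^2+|\bar f_\Gamma|_{H_\Gamma}^2\bigr)\Bigr\},
\end{multline*}
where $C$ depends only on $T$ and the Lipschitz constants of $\pi,\pi_\Gamma$.}

\medskip
The main result is the following.

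\paragraph{Theorem 2.2.}
{\it For every $\tau\ge0$, problem {\rm (P)} has a solution for all data if and only if {\rm (S)} holds. In that case
\[
u-m_0\in H^{2/3}(0,T;V_0^*),\qquad u\in L^2(0,T;H^2_{\rm loc}(\Omega)),\qquad\varphi(u)\in L^2(0,T).
\]
Moreover, the solutions can be chosen so that every term of the equation in \eqref{bdry} is bounded in $L^2(\Sigma)$ uniformly for $\tau\in[0,1]$.}

\medskip
The remaining hypotheses of \cite{CF15} only affect the regularity in the bulk. With $\beta^\circ,\beta_\Gamma^\circ$ denoting the minimal sections, consider the conditions
\begin{itemize}
\item[(G)] $D(\beta)=\R$ and $|s|\le c_0(1+\hb(r))$ whenever $s\in\beta(r)$;
\item[(R)] $\tau>0$, or $f\in H^1(0,T;H)$, or $f\in L^2(0,T;V)$;
\item[(D)] $D(\beta_\Gamma)\subset D(\beta)$ and $|\beta^\circ|\le c_0(1+|\beta_\Gamma^\circ|)$ on $D(\beta_\Gamma)$.
\end{itemize}

\paragraph{Theorem 2.3.}
{\it Assume {\rm (S)}. The solution can be chosen with the following properties.
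\begin{itemize}
\item[\rm(i)] If $D(\beta)=\R$ or {\rm (R)} holds, then $\omega\in L^1(0,T)$ and \eqref{bulk} holds a.e.\ in $Q$, with $\xi\in L^1(Q)$ and all terms locally integrable. If $D(\beta)=\R$, then $\eta=\partial_\nu u$ in the sense of Green's formula: for all $z\in C^1(\overline\Omega)$,
\begin{equation}\label{green}
\frac{d}{dt}\int_\Omega(F^{-1}P_0u+\tau u)z+\int_\Omega\nabla u\cdot\nabla z+\int_\Omega(\xi+\pi(u)-f-\omega)z=\int_\Gamma\eta z_\Gamma .
\end{equation}
\item[\rm(ii)] If {\rm (G)} or {\rm (R)} holds, then $\omega\in L^2(0,T)$ and $\xi\in L^2(0,T;L^1(\Omega))$.
\item[\rm(iii)] If {\rm (R)} holds, then $u-m_0\in H^1(0,T;V_0^*)\cap L^\infty(0,T;V_0)$ and $\tau u\in H^1(0,T;H)$. If {\rm (D)} holds too, then $u\in L^2(0,T;H^2(\Omega))$, $\xi\in L^2(Q)$ and $\eta=\partial_\nu u$ a.e.\ on $\Sigma$.
\end{itemize}}

Parts (ii) and (iii) contain \cite[Thm.~2.2]{CF15} and extend its full conclusion to singular graphs. Under the hypotheses on the potentials made in \cite{CF15}, parts (i) and (ii) give pointwise equations and two square integrable multipliers for every $f\in L^2(Q)$. The last theorem shows that the weaker bulk regularity obtained without (R) is unavoidable.

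\paragraph{Theorem 2.4.}
{\it Let $\tau=0$, $m_0=0$ and $0\in K$, so that {\rm (S)} holds.
\begin{itemize}
\item[\rm(i)] Let $\beta$ be one of the graphs \eqref{sing}, and let $2\le p<\infty$. There are data with $f\in L^p(Q)$ such that, for every solution, the singular part of $\omega$ is a nonzero Cantor measure.
\item[\rm(ii)] There are a graph $\beta=\beta_\Gamma$ satisfying {\rm (G)} and data for which \eqref{bulk} holds with no $\xi\in L^2(Q)$.
\end{itemize}}

We do not know whether $u\in L^2(0,T;H^2(\Omega))$ follows from (D) without (R).

\section{Continuous dependence}

\paragraph{Proof of Theorem 2.1.}
We use the classical doubling of the time variable. Let $0\le\phi\in C_c^\infty(0,T)$ and let $\varsigma_\delta$ be a standard mollifier. Write \eqref{VI} for $u^{(1)}(t)$ with $z=u^{(2)}(s)$, and for $u^{(2)}(s)$ with $z=u^{(1)}(t)$. These choices are admissible for a.e.\ $s$ and $t$, respectively, and the terms with $\omega$ vanish. Test both inequalities by $\phi(t)\varsigma_\delta(t-s)$, integrate in the other variable and add. The terms with $\hb$ cancel. Since translations are continuous in $L^2$, letting $\delta\to0$ gives
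\[
\frac12\frac d{dt}|\bar u|_\tau^2+|\nabla\bar u|_H^2\le\int_\Omega\bigl(\bar f-\pi(u^{(1)})+\pi(u^{(2)})\bigr)\bar u+\int_\Gamma\bar\eta\,\bar u_\Gamma\quad\text{in }\mathcal D'(0,T).
\]
We eliminate the last term by testing the difference of the equations \eqref{bdry} by $\bar u_\Gamma$. As $\beta_\Gamma$ and $\partial I_K$ are monotone,
\begin{multline*}
\frac12\frac d{dt}\bigl(|\bar u|_\tau^2+|\bar u_\Gamma|_{H_\Gamma}^2\bigr)+|\nabla\bar u|_H^2+|\nabla_\Gamma\bar u_\Gamma|_{H_\Gamma}^2\\
\le|\bar f|_*|\nabla\bar u|_H+|\bar f_\Gamma|_{H_\Gamma}|\bar u_\Gamma|_{H_\Gamma}+C\bigl(|\bar u|_H^2+|\bar u_\Gamma|_{H_\Gamma}^2\bigr).
\end{multline*}
The assertion follows from \eqref{interp} and the inequalities of Young and Gronwall. \hfill$\Box$

\section{Existence}

In this section we assume (S). We prove Theorem 2.3 and all of Theorem 2.2 except the necessity of (S).

\subsection{Approximation of the problem}

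We first construct a function $z^\circ\in C^\infty(\overline\Omega)$ with
\begin{equation}\label{slater}
m(z^\circ)=m_0,\quad\ell(z^\circ)\in K,\quad z^\circ(\overline\Omega)\subset\operatorname{int}D(\beta),\quad z^\circ(\Gamma)\subset(a,b).
\end{equation}
The integrals $\int_\Gamma w\zeta$, for smooth $\zeta:\Gamma\to(a,b)$, fill an interval. By smoothing functions that are constant on $\{w>0\}$ and on $\{w\le0\}$, we see that this interval contains $(\ell_-,\ell_+)$. By (S), we can choose $\zeta$ with $\int_\Gamma w\zeta\in K$. Extend $\zeta$ constantly along the normals, and set $z^\circ:=\chi\zeta+(1-\chi)m_1$. Here $0\le\chi\le1$ equals $1$ on $\Gamma$ and is supported in a thin collar, and the constant $m_1$ is fixed by $m(z^\circ)=m_0$. Since $m_1\to m_0$ as the collar shrinks, \eqref{slater} follows.

For $\eps\in(0,1]$ let $\hb_\eps$, $\hb_{\Gamma,\eps}$, $j_\eps$ be the Moreau--Yosida regularizations of $\hb$, $\hb_\Gamma$, $I_K$, with derivatives $\beta_\eps$, $\beta_{\Gamma,\eps}$, $j_\eps'$ (see \cite{Bre73}). Define $\varphi_\eps$ on $\cV$ by regularizing the two potentials in $\varphi$ and adding $j_\eps(\ell(z))$. Put $\tau_\eps:=\tau+\eps$ and
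\[
\|z\|^2:=|z|_{\tau_\eps}^2+|z_\Gamma|_{H_\Gamma}^2 .
\]
This is an equivalent Hilbert norm on $H_0\times H_\Gamma$, in which $\cV_0$ is dense. Its scalar product is denoted by $((\cdot,\cdot))$.

We look for $u=u_\eps$ with $m(u)=m_0$, $u(0)=u_0$ and
\begin{equation}\label{app}
((u',z))+\langle\varphi_\eps'(u),z\rangle=(g,z)_H+(g_\Gamma,z_\Gamma)_{H_\Gamma}\quad\text{for all }z\in\cV_0,
\end{equation}
where $g:=f-\pi(u)$ and $g_\Gamma:=f_\Gamma-\pi_\Gamma(u_\Gamma)$. The gradient terms define a nonnegative self-adjoint operator with form domain $\cV_0$. All the other terms are globally Lipschitz continuous in $H_0\times H_\Gamma$. Hence the linear theory and the contraction principle give a solution with
\[
u\in H^1(0,T;H)\cap C([0,T];\cV),\qquad u_\Gamma\in H^1(0,T;H_\Gamma).
\]
The function $E:=\varphi_\eps(u)$ is absolutely continuous, and $E(0)\le\varphi(u_0)$.

Choose $\omega\in L^2(0,T)$ so that \eqref{app}, with $\omega\int_\Omega z$ added on the right, holds for $z=1$. It then holds for all $z\in\cV$, and so $\Delta u\in L^2(Q)$. As in \cite[Lemmas 4.4, 4.5]{CF15}, elliptic regularity yields successively $\partial_\nu u\in L^2(\Sigma)$, $u_\Gamma\in L^2(0,T;H^2(\Gamma))$ and $u\in L^2(0,T;H^2(\Omega))$. With
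\[
\xi:=\beta_\eps(u),\quad\xi_\Gamma:=\beta_{\Gamma,\eps}(u_\Gamma),\quad\eta:=\partial_\nu u,\quad\lambda:=j_\eps'(\ell(u)),
\]
we have, almost everywhere,
\begin{gather}
-\Delta u+\xi=G:=g+\omega-F^{-1}u'-\tau_\eps u',\label{a1}\\
\eta+u_\Gamma'-\Delta_\Gamma u_\Gamma+\xi_\Gamma+\lambda w=g_\Gamma,\label{a2}\\
|\Omega|\,\omega=\int_\Omega(\xi-g)-\int_\Gamma\eta .\label{a3}
\end{gather}

\subsection{A priori estimates}

We omit the index $\eps$ on the solution. All constants and bounds in this subsection are uniform for $\eps\in(0,1]$ and for $\tau$ in a bounded set.

\paragraph{Lemma 4.1.}
{\it The function $Y:=\|u-z^\circ\|^2$ is bounded in $L^\infty(0,T)$, and
\[
\int_0^T\bigl(E+|u|_V^2+|g|_H^2+|g_\Gamma|_{H_\Gamma}^2+|\tau_\eps u'|_H^2\bigr)+\int_Q\bigl(|\xi|+|\xi u|\bigr)\le C .
\]
Moreover, for a constant $\delta_0>0$ and a function $R$ bounded in $L^{4/3}(0,T)$,}
\begin{equation}\label{L1}
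\tfrac12Y'+E+\delta_0|\xi|_{L^1(\Omega)}\le R .
\end{equation}

\paragraph{Proof.}
By \eqref{slater}, $\hb(z^\circ\pm\delta_0)$ is bounded for some $\delta_0>0$. The convexity inequality between $u$ and $z^\circ+\delta_0\sign\xi$ gives
\[
\xi(u-z^\circ)\ge\delta_0|\xi|+\hb_\eps(u)-C .
\]
Take $z=u-z^\circ$ in \eqref{app} and use the convexity of the other terms of $\varphi_\eps$. This proves \eqref{L1} with
\[
R:=C+|g|_H|u-z^\circ|_H+|g_\Gamma|_{H_\Gamma}|u_\Gamma-z^\circ_\Gamma|_{H_\Gamma}.
\]
By \eqref{interp}, $R\le\frac12E+C(1+Y+|f|_H^2+|f_\Gamma|_{H_\Gamma}^2)$. Gronwall's lemma now bounds $Y$, $E$, $u$, $g$, $g_\Gamma$ and $\xi$ as stated. By \eqref{interp} again, $u$ is bounded in $L^4(0,T;H)$, whence the bound for $R$. The same test bounds $\int_Q\xi(u-z^\circ)$ from above, and hence also $\int_Q\xi u=\int_Q|\xi u|$. Finally, the energy identity
\begin{equation}\label{energy}
\|u'\|^2+E'=(g,u')_H+(g_\Gamma,u_\Gamma')_{H_\Gamma}
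\end{equation}
implies $\tau_\eps|u'|_{L^2(Q)}^2\le C(1+\tau_\eps^{-1})$. \hfill$\Box$

\medskip
The next lemma replaces the usual consequences of \eqref{energy}. Set
\[
D_h:=\{(t,s)\in(0,T)^2:\ |t-s|<h\}.
\]

\paragraph{Lemma 4.2.}
{\it The function $E$ is bounded in $L^2(0,T)$. For all $h\in(0,1]$,}
\begin{equation}\label{incr}
\iint_{D_h}\Bigl(\frac1h\|u(t)-u(s)\|^2+|\nabla u(t)-\nabla u(s)|_H^2\Bigr)\le Ch^{3/2}.
\end{equation}

\paragraph{Proof.}
Let $\nu_j$ be the positive Neumann eigenvalues of $-\Delta$, and let $g_j(t)$ be the corresponding Fourier coefficients of $g(t)$. Put
\[
S_h:=\sum_j\frac{h\nu_j}{1+h\nu_j^2}\,g_j^2+h|g_\Gamma|_{H_\Gamma}^2,\qquad \kappa(h):=hE(0)+\int_0^TS_h .
\]
For $z\in\cV_0$ we have $|\nabla z|_H^2+|z|_*^2/h=\sum_j(\nu_j+(h\nu_j)^{-1})z_j^2$. Therefore
\begin{equation}\label{source}
2(g,z)_H+2(g_\Gamma,z_\Gamma)_{H_\Gamma}\le S_h+|\nabla z|_H^2+\|z\|^2/h .
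\end{equation}
Now $h\nu/(1+h\nu^2)\le h^{1/2}$, and $\int_0^\infty\nu h^{-1/2}(1+h\nu^2)^{-1}dh$ is finite and independent of $\nu>0$. Hence
\begin{equation}\label{kappa}
\kappa(h)\le Ch^{1/2},\qquad\int_0^1\kappa(h)h^{-3/2}\,dh\le C .
\end{equation}

Let $u_h(t)$ minimize $\varphi_\eps(z)+\|u(t)-z\|^2/(2h)$ over $z\in m_0+\cV_0$. Denote the minimum by $\Phi_h(t)$, and put $e:=u-u_h$. The Euler equation and the differentiability of the Moreau--Yosida regularization give
\begin{equation}\label{res}
\langle\varphi_\eps'(u_h),z\rangle=((e,z))/h\quad(z\in\cV_0),\qquad h\Phi_h'=((u',e)).
\end{equation}
By monotonicity and by convexity, $\Lambda_h:=\langle\varphi_\eps'(u),e\rangle$ satisfies
\begin{equation}\label{Lam}
\Lambda_h\ge|\nabla e|_H^2+\|e\|^2/h,\qquad\Lambda_h\ge E-\Phi_h .
\end{equation}
Taking $z=e$ in \eqref{app} and \eqref{source}, we find $2h\Phi_h'+\Lambda_h\le S_h$. Since $\Phi_h\ge0$ and $\Phi_h(0)\le E(0)$, it follows that
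\begin{equation}\label{Lam2}
h\sup_{[0,T]}\Phi_h\le\kappa(h),\qquad\int_0^T\Lambda_h\le2\kappa(h).
\end{equation}
Thus $\int_AE\le3\kappa(h)$ for every set $A\subset(0,T)$ of measure at most $h$. The decreasing rearrangement of $E$ therefore satisfies $E^*(h)\le3\kappa(h)/h$. By \eqref{kappa},
\[
\int_0^1E^*(h)^2\,dh\le C\int_0^1\kappa(h)h^{-3/2}\,dh\le C .
\]
Since $E^*$ is nonincreasing, the first assertion follows.

Next, fix $t$ and put $y(s):=u(s)-u_h(t)$ for $s\in I_t:=[t,t+h]\cap[0,T]$. Take $z=y(s)$ in \eqref{app} at time $s$, and subtract the first identity of \eqref{res} at time $t$. Monotonicity and \eqref{source} give
\[
\frac d{ds}\|y\|^2+|\nabla y|_H^2\le S_h(s)+\frac2h\|y\|^2+\frac1h\|e(t)\|^2 .
\]
Here $y(t)=e(t)$ and $u(s)-u(t)=y(s)-e(t)$. By Gronwall's lemma on $I_t$ and \eqref{Lam},
\[
\int_{I_t}\Bigl(\frac1h\|u(s)-u(t)\|^2+|\nabla u(s)-\nabla u(t)|_H^2\Bigr)ds\le Ch\Lambda_h(t)+C\int_{I_t}S_h .
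\]
By \eqref{Lam2}, the integral of the right-hand side over $t$ is at most $Ch\kappa(h)\le Ch^{3/2}$. \hfill$\Box$

\medskip
We use two standard facts about functions with values in a Hilbert space $\mathcal X$. First, suppose that $y$ is bounded in $L^2(0,T;\mathcal X)$ and $\iint_{D_h}|y(t)-y(s)|_{\mathcal X}^2\le Ch^q$ for $h\le1$. A dyadic summation in the Slobodeckij seminorm then bounds $y$ in $H^\alpha(0,T;\mathcal X)$ for all $\alpha\in(0,1)$ with $1+2\alpha<q$. Second, for $y\in H^1(0,T;\mathcal X)$,
\begin{equation}\label{pair}
\Bigl|\int_0^T\langle z,y'\rangle\Bigr|\le C|y|_{H^{2/3}(0,T;\mathcal X)}|z|_{H^{1/3}(0,T;\mathcal X^*)} .
\end{equation}
To see this, extend $y$ by reflection and cut-off, extend $z$ by zero, and apply Plancherel's theorem. Extension by zero is bounded in $H^{1/3}$ because $1/3<1/2$ \cite[Ch.~1, Thm.~11.4]{LM}.

Put $N(t,s):=|u(t)-u(s)|_H|u(t)-u(s)|_V$. By \eqref{interp}, \eqref{incr} and H\"older's inequality,
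\begin{equation}\label{N}
\iint_{D_h}N\le C(h^{5/2})^{1/4}(h^{3/2})^{3/4}=Ch^{7/4}.
\end{equation}
Also, $|Y(t)-Y(s)|\le C\|u(t)-u(s)\|$. Since $7/3<5/2$ and $5/3<7/4$, we obtain
\begin{equation}\label{frac}
|F^{-1}P_0u|_{H^{2/3}(0,T;V)}+\tau^{1/2}|u|_{H^{2/3}(0,T;H)}+|Y|_{H^{2/3}(0,T)}+|u|_{H^{1/3}(0,T;H)}\le C.
\end{equation}

We turn to the normal derivative. Define
\[
\gamma(r):=\sign(r)\bigl(2\hb_\eps(r)\bigr)^{1/2}.
\]
This function is nondecreasing. It is Lipschitz continuous because $\eps\beta_\eps^2\le2\hb_\eps$. With the convention $\gamma'=0$ on $\{\gamma=0\}$, we have $\gamma\gamma'=\beta_\eps$ everywhere.

\paragraph{Lemma 4.3.}
{\it For every $\sigma\in(0,1]$ there is a constant $C_\sigma$ such that}
\begin{equation}\label{key}
|\eta-\gamma(u_\Gamma)|_{L^2(\Sigma)}^2\le\sigma|\gamma(u_\Gamma)|_{L^2(\Sigma)}^2+C_\sigma\bigl(1+|\eta|_{L^2(\Sigma)}\bigr).
\end{equation}

\paragraph{Proof.}
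Let $\rho\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and equal to the distance from $\Gamma$ near $\Gamma$, with $|\nabla\rho|\le1$. Put $X:=-\nabla\rho$, so that $X=\nu$ on $\Gamma$. Define $y$, $\theta$ and $Z$ pointwise by
\[
y+\sigma\rho\,\gamma(y)=u,\qquad\theta:=\gamma(y),\qquad Z:=\theta-X\cdot\nabla u .
\]
Then $y$ lies between $0$ and $u$. Consequently $|\theta|\le|\gamma(u)|$ and $|\theta|_H^2+|Z|_H^2\le CE$. As a function of $u$, $\theta$ is the Yosida approximation of $\gamma$ with parameter $\sigma\rho$, so
\begin{equation}\label{lip}
|\theta(t)-\theta(s)|\le(\sigma\rho)^{-1}|u(t)-u(s)|\quad\text{a.e.\ in }\Omega.
\end{equation}

\subparagraph{1.} We first work at a fixed time. The resolvent $(I+s\gamma)^{-1}r$ is $1$-Lipschitz in $r$ and $|\gamma(r)|$-Lipschitz in $s\ge0$. Hence $y,\theta\in V$ and $\theta_\Gamma=\gamma(u_\Gamma)$. Differentiating the definition of $y$ gives
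\[
\nabla\theta=k(\nabla u+\sigma\theta X),\qquad 0\le k:=\frac{\gamma'(y)}{1+\sigma\rho\gamma'(y)}\le\gamma'(y).
\]
Moreover, $k\theta^2\le\beta_\eps(y)\theta\le\xi\theta$. Therefore
\begin{align*}
\nabla u\cdot\nabla\theta+\xi\theta-\Bigl(1-\frac\sigma2\Bigr)X\cdot\nabla(\theta^2)
&=k(\nabla u+\sigma\theta X)\cdot\bigl(\nabla u-(2-\sigma)\theta X\bigr)+\xi\theta\\
&=k|\nabla u-(1-\sigma)\theta X|^2-k\theta^2|X|^2+\xi\theta\ \ge0 .
\end{align*}
Testing \eqref{a1} by $\theta$ and using the divergence theorem, we deduce that
\[
\int_\Omega G\theta\ge\int_\Gamma\Bigl\{\Bigl(1-\frac\sigma2\Bigr)\gamma(u_\Gamma)^2-\eta\gamma(u_\Gamma)\Bigr\}-CE .
\]
Testing \eqref{a1} by $X\cdot\nabla u$ gives Rellich's identity
\begin{multline*}
\int_\Omega GX\cdot\nabla u=\frac12\int_\Gamma\bigl(\gamma(u_\Gamma)^2-\eta^2+|\nabla_\Gamma u_\Gamma|^2\bigr)\\
+\int_\Omega\Bigl\{(DX\,\nabla u)\cdot\nabla u-\Bigl(\frac12|\nabla u|^2+\hb_\eps(u)\Bigr)\dv X\Bigr\}.
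\end{multline*}
By subtraction,
\begin{equation}\label{ell}
|\eta-\gamma(u_\Gamma)|_{H_\Gamma}^2\le\sigma|\gamma(u_\Gamma)|_{H_\Gamma}^2+CE+2\int_\Omega GZ .
\end{equation}

\subparagraph{2.} We claim that
\begin{equation}\label{Z}
|Z|_{H^{1/3}(0,T;V^*)}\le C_\sigma .
\end{equation}
The trace inequality $\int_{\{\rho=r\}}z^2\le C|z|_H|z|_V$ holds uniformly for small $r\ge0$. Thus, for $z\in V$ and $h\in(0,1]$,
\begin{equation}\label{collar}
\int_{\{\rho<h\}}z^2\le Ch|z|_V^2,\qquad\int_{\{\rho\ge h\}}\frac{z^2}\rho\le C(1+|\log h|)|z|_H|z|_V .
\end{equation}
Split $\int_\Omega(\theta(t)-\theta(s))z$ over these two sets. Use $|\theta|_H^2\le CE$ on the first and \eqref{lip} on the second. The Cauchy--Schwarz inequality and \eqref{collar} give
\[
|\theta(t)-\theta(s)|_{V^*}^2\le Ch\bigl(E(t)+E(s)\bigr)+C\sigma^{-2}(1+|\log h|)^2N(t,s).
\]
An integration by parts and the trace inequality also give
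\[
|X\cdot\nabla(u(t)-u(s))|_{V^*}^2\le CN(t,s).
\]
By \eqref{N} and Lemma 4.1,
\[
\iint_{D_h}|Z(t)-Z(s)|_{V^*}^2\le C_\sigma h^{7/4}(1+|\log h|)^2 .
\]
This proves \eqref{Z}, because $7/4>5/3$.

\subparagraph{3.} It remains to estimate $\int_QGZ$. The contributions of $g$ and $\tau_\eps u'$ are bounded by Lemma 4.1. That of $F^{-1}u'$ is bounded by \eqref{pair}, \eqref{frac} and \eqref{Z}. For $\omega$, put $\Theta:=|\int_\Omega Z|$. By \eqref{Z}, $\Theta$ is bounded by $C_\sigma$ in $H^{1/3}(0,T)\subset L^4(0,T)$. From \eqref{a3} and \eqref{L1},
\[
\int_0^T|\omega|\Theta\le C\int_0^T\Bigl(R-\frac12Y'+|g|_H+|\eta|_{H_\Gamma}\Bigr)\Theta\le C_\sigma\bigl(1+|\eta|_{L^2(\Sigma)}\bigr).
\]
Here we used the $L^{4/3}$ bound for $R$, and \eqref{pair} with \eqref{frac} for $Y'$. Integrating \eqref{ell} in time now yields \eqref{key}. \hfill$\Box$

\paragraph{Lemma 4.4.}
{\it The functions $\eta$, $\xi_\Gamma$, $u_\Gamma'$ and $\Delta_\Gamma u_\Gamma$ are bounded in $L^2(\Sigma)$. Moreover, $\lambda$ is bounded in $L^2(0,T)$ and $\omega$ in $L^1(0,T)$.}

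\paragraph{Proof.}
Put $B:=\beta_{\Gamma,\eps}+\gamma$ and $M:=|\eta-\gamma(u_\Gamma)|_{L^2(\Sigma)}$. We rewrite \eqref{a2} as
\begin{equation}\label{a4}
u_\Gamma'-\Delta_\Gamma u_\Gamma+B(u_\Gamma)+\lambda w=p_\Gamma,\qquad|p_\Gamma|_{L^2(\Sigma)}\le C+M .
\end{equation}
The primitive $\widehat\gamma(r):=\int_0^r\gamma$ satisfies $0\le\widehat\gamma(r)\le r\gamma(r)$, and so
\[
\int_\Gamma\widehat\gamma(u_{0\Gamma})=\int_\Omega\dv\bigl(\widehat\gamma(u_0)X\bigr)\le C|\gamma(u_0)|_H|u_0|_V\le C .
\]
Also, $\lambda\int_\Gamma wu_\Gamma'=\frac d{dt}j_\eps(\ell(u))$ and $j_\eps(\ell(u_0))=0$. Hence testing \eqref{a4} by $u_\Gamma'$ gives
\[
|u_\Gamma'|_{L^2(\Sigma)}\le C(1+M).
\]

Choose $\zeta_1\in C^\infty(\Gamma)$ with $c_1:=\int_\Gamma w\zeta_1>0$, so small that $z^\circ_\Gamma\pm\zeta_1$ take values in $(a,b)$. At a fixed time, test \eqref{a4} by $u_\Gamma-\zeta$, where $\zeta:=z_\Gamma^\circ-\sign(\lambda)\zeta_1$. Since $j_\eps'(\ell(z^\circ))=0$, we have
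\begin{gather*}
\lambda\int_\Gamma w(u_\Gamma-\zeta)\ge c_1|\lambda|,\qquad\int_\Gamma\nabla_\Gamma u_\Gamma\cdot\nabla_\Gamma(u_\Gamma-\zeta)\ge-C,\\
B(u_\Gamma)(u_\Gamma-\zeta)\ge B(\zeta)(u_\Gamma-\zeta)\ge-C|u_\Gamma-\zeta| .
\end{gather*}
As $u_\Gamma$ is bounded in $L^\infty(0,T;H_\Gamma)$, it follows that $|\lambda|\le C(1+|u_\Gamma'|_{H_\Gamma}+|p_\Gamma|_{H_\Gamma})$. Thus $|\lambda|_{L^2(0,T)}\le C(1+M)$.

Finally, test \eqref{a4} by $B(u_\Gamma)$. Since $\xi_\Gamma$ and $\gamma(u_\Gamma)$ have the same sign,
\[
|\xi_\Gamma|_{L^2(\Sigma)}+|\gamma(u_\Gamma)|_{L^2(\Sigma)}\le2|p_\Gamma-u_\Gamma'-\lambda w|_{L^2(\Sigma)}\le C_1(1+M).
\]
The constant $C_1$ does not depend on $\sigma$. Lemma 4.3 gives
\[
M^2\le2\sigma C_1^2(1+M^2)+C_\sigma(1+M).
\]
Choosing $\sigma$ with $4\sigma C_1^2\le1$, we get $M\le C$. The bounds for $\Delta_\Gamma u_\Gamma$ and $\omega$ follow from \eqref{a2} and \eqref{a3}. \hfill$\Box$

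\paragraph{Lemma 4.5.}
{\it The function $u$ is bounded in $L^2(0,T;H^2_{\rm loc}(\Omega))$.}

\paragraph{Proof.}
Let $\zeta\in C_c^\infty(\Omega)$, and test \eqref{a1} by $-\dv(\zeta^2\nabla u)$. The term with $\xi$ is nonnegative, and the one with $\omega$ vanishes. The functions $g$ and $\tau_\eps u'$ are bounded in $L^2(Q)$. The remaining term on the right is
\[
\int_\Omega F^{-1}u'\,\dv(\zeta^2\nabla u)=-\frac12\frac d{dt}|\zeta u|_H^2+\int_\Omega u\nabla(\zeta^2)\cdot\nabla F^{-1}u' .
\]
Its time integral is bounded from above, by \eqref{pair} and \eqref{frac}. Young's inequality then bounds $\zeta\Delta u$ in $L^2(Q)$, and interior elliptic regularity applies. \hfill$\Box$

\subsection{Passage to the limit as $\eps\to0$}

We restore the index $\eps$. By \eqref{frac}, Lemmas 4.1 and 4.4, and the compactness results of \cite{Sim87}, a subsequence satisfies
\begin{align*}
u_\eps&\to u&&\text{weakly in }L^2(0,T;\cV)\text{ and strongly in }L^2(Q),\\
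u_{\Gamma,\eps}&\to u_\Gamma&&\text{weakly in }H^1(0,T;H_\Gamma)\cap L^2(0,T;H^2(\Gamma)),\\
u_{\Gamma,\eps}&\to u_\Gamma&&\text{strongly in }C([0,T];H_\Gamma),\\
(\eta_\eps,\xi_{\Gamma,\eps},\lambda_\eps)&\to(\eta,\xi_\Gamma,\lambda)&&\text{weakly in }L^2(\Sigma)^2\times L^2(0,T),\\
\omega_\eps&\to\omega&&\text{weakly star as measures on }(0,T).
\end{align*}
Also, $u_\eps-m_0$ converges weakly in $H^{2/3}(0,T;V_0^*)$, and in $H^{2/3}(0,T;H_0)$ if $\tau>0$. These spaces embed into spaces of continuous functions, which gives the continuity in time and the initial conditions. Equation \eqref{a2} passes to the limit. The inclusions in \eqref{bdry} and \eqref{constr} follow from the strong--weak closedness property of Yosida approximations \cite{Bre73}.

For $\eps\le\eps_0$ we have $\varphi_\eps\ge\varphi_{\eps_0}$. Using weak lower semicontinuity and then letting $\eps_0\to0$, we obtain $\varphi(u)\in L^2(0,T)$ from Lemma 4.2. In the same way,
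\[
\int_Q\phi\,\hb(u)\le\liminf_{\eps\to0}\int_Q\phi\,\hb_\eps(u_\eps)\quad\text{for }0\le\phi\in C_c^\infty(0,T).
\]
Now test \eqref{a1} by $\phi(t)(u_\eps-z)$ and integrate by parts in space and time. Use the inequality $\xi_\eps(u_\eps-z)\ge\hb_\eps(u_\eps)-\hb(z)$. The term $\int_Q\phi|\nabla u_\eps|^2$ is weakly lower semicontinuous, and all the remaining terms converge. This proves \eqref{VI}. The other assertions of Theorem 2.2 under (S) follow from Lemmas 4.4 and 4.5. \hfill$\Box$

\subsection{Regularity in the bulk}

\paragraph{Proof of Theorem 2.3.}
Constants may now depend on $\tau$, and we pass to further subsequences when necessary.

\subparagraph{1.} Let $D(\beta)=\R$. For measurable $A\subset Q$ and $n\in\mathbb N$, Lemma 4.1 gives
\[
\int_A|\xi_\eps|\le|A|\sup_{[-n,n]}|\beta^\circ|+C/n .
\]
By the Dunford--Pettis theorem, $\xi_\eps\to\xi$ weakly in $L^1(Q)$. Then $\omega_\eps\to\omega$ weakly in $L^1(0,T)$ by \eqref{a3}. Testing \eqref{a1} by $z\in C^1(\overline\Omega)$ and passing to the limit gives \eqref{green}. Together with Lemma 4.5, this yields the equation in \eqref{bulk} a.e.\ in $Q$.

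By Egorov's theorem, $Q$ is exhausted, up to a null set, by sets on which $u$ is bounded and $u_\eps\to u$ uniformly. On each of them $\xi_\eps$ is bounded and converges weakly in $L^2$. Hence $\xi\in\beta(u)$ a.e.

If (G) holds, then
\[
|\beta_\eps(r)|\le c_0\bigl(1+\hb((I+\eps\beta)^{-1}r)\bigr)\le c_0(1+\hb_\eps(r)).
\]
Lemma 4.2 therefore bounds $\xi_\eps$ in $L^2(0,T;L^1(\Omega))$, and \eqref{a3} bounds $\omega_\eps$ in $L^2(0,T)$. Both bounds pass to the limit.

\subparagraph{2.} Let (R) hold. As in \cite[Lemma 4.1]{CF15}, the identity \eqref{energy} gives
\[
\int_0^T\|u_\eps'\|^2+\sup_{[0,T]}E_\eps\le C .
\]
For $\tau>0$ this follows from Young's inequality. For $\tau=0$ we use
$|(\pi(u_\eps),u_\eps')_H|\le C|\nabla u_\eps|_H|u_\eps'|_*$, and we treat $f$ either by $|(f,u_\eps')_H|\le|\nabla f|_H|u_\eps'|_*$ or by an integration by parts in time. This proves the first part of (iii).

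Now $Y'$ and $R$ in \eqref{L1} are bounded in $L^2(0,T)$. Hence so are $|\xi_\eps|_{L^1(\Omega)}$ and $\omega_\eps$. It follows that $G_\eps$ is bounded in $L^2(Q)$. By \eqref{a1} and Lemma 4.5, $\xi_\eps$ is bounded in $L^2(0,T;L^2_{\rm loc}(\Omega))$. Its weak limit $\xi$ satisfies \eqref{bulk} and belongs to $L^2(0,T;L^1(\Omega))$. This completes (i) and (ii).

\subparagraph{3.} Let (R) and (D) hold. Then (compare \cite[Lemma 4.4]{CC13})
\[
|\beta_\eps|\le(1+c_0)(1+|\beta_{\Gamma,\eps}|).
\]
Indeed, for $r\ge0$ put $r_1:=(I+\eps\beta)^{-1}r$ and $r_2:=(I+\eps\beta_\Gamma)^{-1}r$. If $r_1\ge r_2$, then $\beta_\eps(r)\le\beta_{\Gamma,\eps}(r)$. Otherwise $\beta_\eps(r)\le\beta^\circ(r_2)\le c_0(1+\beta_{\Gamma,\eps}(r))$. The case $r<0$ is symmetric. Testing \eqref{a1} by $\xi_\eps$ gives
\[
|\xi_\eps|_{L^2(Q)}^2\le\int_QG_\eps\xi_\eps+\int_\Sigma\eta_\eps\beta_\eps(u_{\Gamma,\eps}).
\]
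By Lemma 4.4, $\xi_\eps$ and hence $\Delta u_\eps$ are bounded in $L^2(Q)$. The traces are bounded in $L^2(0,T;H^2(\Gamma))$, so $u_\eps$ is bounded in $L^2(0,T;H^2(\Omega))$. In particular, $\eta=\partial_\nu u$. \hfill$\Box$

\section{Sharpness}

\subsection{Necessity of the Slater condition}

\paragraph{End of the proof of Theorem 2.2.}
Suppose that (S) fails. Every $z\in\cK$ satisfies $a\le z_\Gamma\le b$. Hence either $\ell=\ell_+$ on all of $\cK$ or $\ell=\ell_-$ on all of $\cK$, and this determines $z_\Gamma$ on $\{w\ne0\}$. So there are a set $\Gamma_0\subset\Gamma$ of positive measure and a finite $c\in\{a,b\}$ such that $z_\Gamma=c$ on $\Gamma_0$ for all $z\in\cK$. We treat $c=b>0$; the other case is symmetric.

Let $u_0$ minimize $\varphi$ on $\cK$. Put
\[
\mathcal T(r):=\max\{-c,\min\{r,c\}\},\qquad U:=\int_0^{u_0}\mathcal T(r)\,dr\in\cV .
\]
The harmonic extension of $U_\Gamma\in H^1(\Gamma)$ has a normal derivative $q\in H_\Gamma$. Choose an essentially unbounded function $0\le\phi\in H_\Gamma$ that vanishes outside a subset of $\Gamma_0$ on which $q$ and $w$ are bounded. Take
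\[
f:=\pi(u_0),\qquad f_\Gamma:=\pi_\Gamma(u_{0\Gamma})-\phi ,
\]
and assume that (P) has a solution.

For a.e.\ $t$ we have $u(t)\in\cK$, and so $\phi(u_\Gamma-u_{0\Gamma})=0$. Add \eqref{VI} with $z=u_0$ to \eqref{bdry} tested by $u_\Gamma-u_{0\Gamma}$. For $y:=u-u_0$ we get
\[
\frac12\frac d{dt}\bigl(|y|_\tau^2+|y_\Gamma|_{H_\Gamma}^2\bigr)+\frac12|\nabla y|_H^2+\varphi(u)-\varphi(u_0)\le C\bigl(|y|_H^2+|y_\Gamma|_{H_\Gamma}^2\bigr).
\]
Since $\varphi(u)\ge\varphi(u_0)$, \eqref{interp} and Gronwall's lemma imply $u\equiv u_0$.

Let $\chi\in C^\infty(\overline\Omega)$ be harmonic with $0\le\chi\le1$. Take $z=u_0-\chi\mathcal T(u_0)$ in \eqref{VI}, and note that $\hb(z)\le\hb(u_0)$. Denoting time averages by a tilde, we find
\[
\int_\Gamma q\chi=\int_\Omega\nabla U\cdot\nabla\chi\le\int_\Omega\nabla u_0\cdot\nabla(\chi\mathcal T(u_0))\le\int_\Gamma\tilde\eta\,\mathcal T(u_{0\Gamma})\chi+c|\tilde\omega|\int_\Omega\chi .
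\]
Nonnegative harmonic functions satisfy $\int_\Omega\chi\le C\int_\Gamma\chi$. Since the boundary values of $\chi$ are arbitrary, $c\tilde\eta\ge q-C$ a.e.\ on $\Gamma_0$. On that set $\Delta_\Gamma u_{0\Gamma}=0$ and $\xi_\Gamma\ge0$ a.e. The time average of \eqref{bdry} thus gives
\[
\phi\le(C-q)/c-\tilde\lambda w\quad\text{a.e.\ on }\Gamma_0 .
\]
This contradicts the choice of $\phi$. \hfill$\Box$

\subsection{Two counterexamples}

Both examples vanish near $\Gamma$. Hence \eqref{bdry} and \eqref{constr} hold with $f_\Gamma:=\pi_\Gamma(0)$, $\eta=\xi_\Gamma=0$ and $\lambda=0$.

\paragraph{Proof of Theorem 2.4 (i).}
Fix $\alpha<1$ with $4p(1-\alpha)<1$; in particular, $\alpha>7/8$. Let $\mathcal C\subset[T/3,2T/3]$ be a self-similar Cantor set with two pieces of ratio $2^{-1/\alpha}$. Let $c\in C^{0,\alpha}(\R)$ be its Cantor function, and put $\delta(t):=\operatorname{dist}(t,\mathcal C)$. Summation over the gaps shows that $\log\delta\in L^p(0,T)$.

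With a standard mollifier $\varsigma$, define
\[
\mathbf c(s,t):=\int_\R c(t-s^4r)\varsigma(r)\,dr,\qquad s\ge0 .
\]
The derivatives of the rescaled kernel have zero integral. Therefore, for $s>0$,
\begin{equation}\label{moll}
|\partial_s^j\mathbf c|\le Cs^{4\alpha-j}\quad(1\le j\le4),\qquad|\partial_t\mathbf c|\le Cs^{4\alpha-4}.
\end{equation}
We may assume that $\Omega$ contains the closed balls $B_j:=\{|x|\le jr_*\}$, $j=1,2,3$. From now on $s=s(x):=(|x|-r_*)^+$. Choose a radial function $u_*$, supported in $B_3$ and smooth outside $B_1$, such that
\[
\int_\Omega u_*=0,\qquad u_*=1-s^{4\alpha-2}\ \text{ near }B_1,\qquad-\tfrac12\le u_*<1\ \text{ outside }B_1 .
\]
By Newton's theorem, $u_*=\Delta W_*$ with $W_*$ supported in $B_3$. Let $\chi$ be a smooth cut-off, equal to $1$ on $B_2$ and supported in $B_3$. For a small constant $\kappa>0$ put
\begin{equation}\label{W}
W:=W_*+\kappa\chi\Bigl(\mathbf c(s,t)-\delta(t)\frac{|x|^2}{2d}\Bigr),\qquad u:=\Delta W .
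\end{equation}
By \eqref{moll}, $u\in C(\overline Q)\cap L^\infty(0,T;W^{2,p}(\Omega))$. Moreover, $|\Delta(\chi\mathbf c)|\le Cs^{4\alpha-2}\le C'(1-u_*)$, and the last term of $W$ contributes $-\kappa\delta$ to $u$ in $B_2$. So, for small $\kappa$,
\[
-\tfrac34\le u\le1-\kappa\delta(t)\ \text{ in }Q,\qquad u=1\ \text{ on }B_1\times\mathcal C .
\]
Hence $\beta^\circ(u)\in L^p(Q)$ for both graphs. In addition,
\[
\partial_tW=\mu_a+\kappa\mathbf 1_{B_1}dx\otimes dc,\qquad\mu_a\in L^p(Q).
\]
Define
\[
u_0:=u(0),\qquad f:=-\Delta u+\beta^\circ(u)+\pi(u)-\mu_a\in L^p(Q),\qquad\omega:=\frac d{dt}m(W).
\]
Let $z\in V$ be bounded. Since $F^{-1}u=-P_0W$,
\[
|u(t)-z|_*^2-|u(t')-z|_*^2=-\int_\Omega P_0\bigl(W(t)-W(t')\bigr)\bigl(u(t)+u(t')-2z\bigr).
\]
Sum this over partitions and use the uniform continuity of $u$. We obtain the identity of measures
\begin{equation}\label{chain}
\frac12\frac d{dt}|u-z|_*^2=-\int_\Omega\mu_a(u-z)-\kappa\Bigl(\int_{B_1}(1-z)\Bigr)dc-\omega\int_\Omega z .
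\end{equation}
Every $z$ admissible in \eqref{VI} satisfies $|z|\le1$, so the middle term is nonpositive. The definition of $f$ and convexity now give \eqref{VI}. Thus we have a solution of (P).

By Theorem 2.1, any other solution has the same $u$. Let $\omega_1$ be its bulk multiplier. Insert \eqref{chain} into \eqref{VI}, take $z=1$ on $B_1$, and keep the singular parts of the measures. This gives $(\omega_1^{\rm s}-\omega^{\rm s})\int_\Omega z\le0$. Small perturbations of $u_*$ away from $B_1$ are admissible and produce both signs of $\int_\Omega z$. Therefore
\[
\omega_1^{\rm s}=\omega^{\rm s}=\kappa\frac{|B_1|}{|\Omega|}\,dc\ne0 .
\]
\hfill$\Box$

\paragraph{Proof of Theorem 2.4 (ii).}
Take $p=2$ in the previous construction. Let $c_n$ be mollifications of $c$ such that $c_n'$ is supported in $[T/4,3T/4]$ and $|c_n'|_{L^2}\ge n$. They exist because $c\notin H^1(0,T)$, and \eqref{moll} holds for them uniformly in $n$. In \eqref{W}, replace $c$ by $c_n$ and $\delta$ by $0$. Then multiply by a cut-off in $C_c^\infty(0,T)$ with values in $[0,1]$, equal to $1$ on $[T/4,3T/4]$. Call the result $W_n$, and put
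\[
U_n:=\Delta W_n,\qquad\Xi_n:=\kappa\mathbf 1_{B_1}c_n',\qquad G_n:=\Xi_n-\partial_tW_n-\Delta U_n .
\]
Then $|U_n|\le1$ and $|G_n|_{L^2(Q)}\le C$. The function $\Xi_n\ge0$ is supported in $\{U_n=1\}$, and $M_n:=\sup\Xi_n$ is finite.

We now build an odd graph $\beta$. Put $r_0:=1$, $A_0^+:=1$ and $\beta(r):=r$ on $[0,1]$. For $n\ge1$ set
\[
L_n:=(nr_n)^{-2/d},\qquad A_n:=r_nL_n^{-2},\qquad A_n^+:=(M_n+1)A_n ,
\]
where $r_n$ is so large that
\[
L_n\le2^{-n},\qquad A_n\ge A_{n-1}^+,\qquad r_n-r_{n-1}\ge\log A_n+M_n+1 .
\]
This is possible because $A_n$ grows like a power of $r_n$. Define
\[
\beta(r):=\min\{A_n,\,A_{n-1}^+\exp(r-r_{n-1})\}\ \text{ on }(r_{n-1},r_n),\qquad\beta(r_n):=[A_n,A_n^+].
\]
On each of these open intervals $\beta'\le\beta$, and $\hb(r_n)\ge(M_n+1)A_n=A_n^+$. Hence (G) holds with $c_0=1$.

Choose disjoint intervals $(t_n,t_n+TL_n^4)\subset(0,T)$ that accumulate only at $T$. On the $n$-th interval put
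\[
u:=r_nU_n,\qquad\xi:=\beta^\circ(u)+A_n\Xi_n,\qquad f:=\pi(u)+\beta^\circ(u)+A_nG_n ,
\]
where $U_n,\Xi_n,G_n$ are extended by zero and evaluated at $(x/L_n,(t-t_n)/L_n^4)$. At all other times put $u:=\xi:=0$ and $f:=\pi(0)$. Then $\xi\in\beta(u)$. On the $n$-th interval $|u|$ and $|\beta^\circ(u)|$ are at most $A_n$, and $A_n^2L_n^{d+4}=n^{-2}$. Consequently
\[
|f|_{L^2(Q)}^2\le C+C\sum_nn^{-2}<\infty,\qquad|\xi|_{L^2(Q)}^2\ge\kappa^2|B_1|\sum_nn^{-2}|c_n'|_{L^2}^2=\infty .
\]
By scaling, $u$ and $\xi$ satisfy \eqref{bulk} on $(0,T')$ for every $T'<T$, with $\omega$ the mean value of the rescaled function $A_n\partial_tW_n$. The computation leading to \eqref{chain} shows that $u$ solves (P) on $(0,T')$ with $u_0=0$. By Theorem 2.1, $u$ is the first component of every solution on $(0,T)$.

Finally, \eqref{bulk} determines $\xi-\omega$, and $\xi$ must vanish near $\Gamma$ because $\beta(0)=\{0\}$. So the function $\xi$ above is the only possible one. \hfill$\Box$

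\end{document}
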